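\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{{\bf The Kato square root estimate\\ on trees with flow measures and on Lie groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study divergence form operators $L=\nabla^*A\nabla$ with bounded, measurable, complex elliptic coefficients on spaces which may be nondoubling and have no spectral gap. We prove the homogeneous Kato estimate $\|\sqrt L f\|_2\approx\|\nabla f\|_2$ on every tree with a flow measure, on every connected Lie group with a sub-Riemannian structure, and on every virtually polycyclic group. On trees the constants depend only on the ellipticity of $A$.
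\end{abstract}

\noindent{\small\emph{2020 Mathematics Subject Classification}: 42B20; 47A60; 05C05; 05C21; 22E30.\\
\emph{Keywords}: trees; flow measures; solvable Lie groups; Kato square root problem; $T(b)$ theorem.}

\section{Introduction}

Let $T$ be a tree with root at infinity, so that each vertex $x$ has one predecessor $p(x)$ and a set of sons. Let $m$ be a \emph{flow measure}, that is, a positive function on the vertices such that $m(x)$ is the total mass of the sons of $x$. The flow gradient is $\nabla f(x)=f(x)-f(p(x))$. A bounded complex function $A$ whose real part is bounded away from zero defines the operator $L=\nabla^*A\nabla$, which is in general not self-adjoint. The continuous counterpart of this setting is a connected Lie group with its right Haar measure. There $\nabla=(X_1,\dots,X_q)$ is a system of left-invariant vector fields generating the Lie algebra, and $A$ is a bounded measurable elliptic matrix. See Section \ref{s:pre} for the precise definitions.

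These spaces typically grow exponentially. Nevertheless, Hebisch and Steger \cite{HS} found a Calder\'on--Zygmund theory on homogeneous trees and on $ax+b$ groups. It was extended by Levi, Santagati, Tabacco and Vallarino \cite{LSTV} to all locally doubling flows, and by Hebisch \cite{He} to amenable Lie groups. This theory takes $L^2$ boundedness as a hypothesis, and in its applications to Riesz transforms and multipliers the hypothesis is supplied by the spectral theorem or by an integration by parts. The purpose of this paper is to solve the basic $L^2$ problem for which these tools are not available, the Kato square root problem. We prove that
\begin{equation}\label{kato}
C^{-1}\|\nabla f\|_2\le \|\sqrt L f\|_2\le C\|\nabla f\|_2
\end{equation}
on every tree with a flow measure, on every connected Lie group, and on the Cayley graphs of virtually polycyclic groups (Theorem \ref{main}). On trees we need neither local doubling nor a bound on the degree, and $C$ depends only on the ellipticity of $A$.

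\smallskip

Estimate \eqref{kato} fails for abstract accretive forms \cite{Mc1}. It was proved on the real line by Coifman, McIntosh and Meyer \cite{CMM}, together with the boundedness of the Cauchy integral on Lipschitz curves, and on $\mathbb R^n$ by Auscher, Hofmann, Lacey, McIntosh and Tchamitchian \cite{AHLMT}, following \cite{AT,HLM}. Later versions cover first order systems \cite{AKM} and $A_2$ weights \cite{CR}. For manifolds of exponential growth, Morris \cite{Mo} and Bandara and McIntosh \cite{BM} obtained the \emph{inhomogeneous} estimate
\begin{equation}\label{inhom}
\|\sqrt{I+L}\,f\|_2\approx\|f\|_2+\|\nabla f\|_2 ,
\end{equation}
which concerns small scales only.

The work closest to ours is that of Bandara, ter Elst and McIntosh \cite{BEM}. They proved \eqref{inhom} on all connected Lie groups, and \eqref{kato} on nilpotent groups and their local direct products with compact groups. Among groups of polynomial growth, these are the only ones on which the second order Riesz transforms are bounded \cite{ERS}. When there is a spectral gap, \eqref{kato} follows from \eqref{inhom}, but flow trees and amenable groups have no gap. To our knowledge, \eqref{kato} was not known on the $ax+b$ group, on the homogeneous tree with its canonical flow, or on general groups of polynomial growth.

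The recent $L^p$ theorems for Riesz transforms on flow trees \cite{MSTV}, on solvable groups \cite{MP,LM} and on complete manifolds \cite{CJLL} are of a different nature. They concern self-adjoint operators, for which \eqref{kato} is an identity.

\smallskip

Our proof keeps the test functions and the sectorial stopping time of \cite{HLM,AHLMT}, and replaces the steps which use doubling or second derivatives. First, we do not approximate the resolvent by a principal part, because its off-diagonal decay is too weak to compensate for the growth of the measure. We measure instead the local distance of a function from solutions of $Lu=0$, and we absorb the tails. Second, dyadic cubes are replaced by a Markov chain of F\o lner sets, which on trees are trapezoids as in \cite{LSTV}. Third, we show that functions of finite energy are close to affine functions at large scales, with square summable errors. This is an analogue of Dorronsoro's theorem \cite{Do}; see \cite{FO} for the Heisenberg group, and \cite{Sh} for a related qualitative property of solvable groups. In the exponentially distorted directions we deduce it from a quantitative form of Mautner's phenomenon.

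\smallskip

Section \ref{s:pre} describes the spaces and the operators. In Section \ref{s:Tb} we define grids and prove that a grid yields a square function estimate at large scales. Grids are constructed in Section \ref{s:grids}, first on trees and then on groups. The square root estimate is deduced in Section \ref{s:kato}.

\smallskip

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on the ellipticity constant and on fixed structural data, and $a\approx b$ if also $b\lesssim a$. A norm of a function without subscript is an $L^2$ norm.

\section{Preliminaries}\label{s:pre}

\subsection{Trees and groups}

Throughout, $(M,d,m,\nabla)$ is one of the following.
\begin{itemize}
\item[(T)] $M$ is the vertex set of a locally finite tree with root at infinity, and $d$ is the geodesic distance. The level function satisfies $\ell(p(x))=\ell(x)+1$. The measure $m$ is a flow, i.e., $0<m(x)=\sum_{p(y)=x}m(y)$, and $\nabla f=f-f\circ p$.
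\item[(L)] $M$ is a noncompact connected Lie group, $m$ is a right Haar measure, and $\nabla f=(X_if)_{i=1}^q$. Here the $X_i$ are linearly independent left-invariant vector fields generating the Lie algebra, and $d$ is their Carnot--Carath\'eodory distance.
\item[(P)] $M$ is an infinite virtually polycyclic group with a symmetric generating set $\{g_1,\dots,g_q\}$, $d$ is the word distance, $m$ is the counting measure, and $\nabla f(x)=(f(x)-f(xg_i))_{i=1}^q$.
\end{itemize}
We set $W=\{f\in L^2(m):|\nabla f|\in L^2(m)\}$, and $q=1$ in case (T).

In case (T), the flow condition says that $\Sigma f=f\circ p$ is an isometry of $L^2(m)$. The set $s^k(x)=\{y:p^k(y)=x\}$ has measure $m(x)$, and $(\Sigma^*)^kf(x)$ is the mean of $f$ on this set. As in \cite{LSTV}, we consider the trapezoids
\[
R_{h'}^{h''}(x)=\bigcup_{h'\le k<h''}s^k(x),\qquad m(R_{h'}^{h''}(x))=(h''-h')m(x).
\]

On a group we denote by $|g|$ the distance of $g$ from the identity, and we define the modular function by $m(gE)=\Delta(g)m(E)$. The representation $\rho(g)f(x)=f(xg)$ is unitary, and
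\begin{equation}\label{transl}
\|\rho(g)f-f\|\le |g|\,\|\nabla f\|,\qquad f\in W.
\end{equation}

\subsection{Elliptic operators}

Fix $\kappa\in(0,1]$ and a measurable function $A:M\to\mathbb C^{q\times q}$ such that
\begin{equation}\label{ell}
\re\langle A(x)\xi,\xi\rangle\ge\kappa|\xi|^2,\qquad |A(x)\xi|\le\kappa^{-1}|\xi|,\qquad x\in M,\ \xi\in\mathbb C^q.
\end{equation}
Let $L=L_A$ be the maximal accretive operator associated with the form $\langle A\nabla f,\nabla g\rangle$ on $W$. It is injective, since $m(M)=\infty$, and $L_A^*=L_{A^*}$. We need two elementary estimates.

\begin{lem}\label{resolvent}
Let $f\in W$, $t>0$ and $u=(I+t^2L)^{-1}f$. Then
\[
t^{-1}\|f-u\|=t\|Lu\|\lesssim\|\nabla f\|,\qquad \|\nabla u\|\lesssim\|\nabla f\|.
\]
\end{lem}
\begin{proof}
The function $w=f-u=t^2Lu$ satisfies $\|w\|^2=t^2\langle A\nabla(f-w),\nabla w\rangle$. Hence $\|w\|^2+\kappa t^2\|\nabla w\|^2\le\kappa^{-1}t^2\|\nabla f\|\|\nabla w\|$, which gives both estimates.
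\end{proof}

\begin{lem}\label{cacc}
Let $r\ge4$. Let $Q\subset Q^*$ be nonempty bounded sets such that $Q^*$ contains all points at distance at most $r$ from $Q$, and put $\chi=(1-2d(\cdot,Q)/r)_+$. If $v$ is the sum of a function in $W$ and a constant, then
\[
\re\langle A\nabla v,\nabla(\chi^2v)\rangle\ge-Cr^{-2}\int_{Q^*}|v|^2\,dm .
\]
\end{lem}
\begin{proof}
In case (L) we have $|\nabla(\chi^2v)-\chi^2\nabla v|\le4r^{-1}\chi|v|$, and the claim follows from \eqref{ell} and Young's inequality.

In the other cases each component of $\nabla v(x)$ has the form $v(x)-v(x')$. The corresponding component of $\nabla(\chi^2v)-\chi^2\nabla v$ is $(\chi(x)^2-\chi(x')^2)v(x')$. Let $\tilde v(x)$ be the sum of $|v(x)|$ and of the $q$ numbers $|v(x')|$. Since $|\nabla v|\lesssim\tilde v$,
\[
|\nabla v|\,|\nabla(\chi^2v)-\chi^2\nabla v|\lesssim r^{-1}\chi|\nabla v|\,\tilde v+r^{-2}\tilde v^2,
\]
and the left hand side vanishes where $d(x,Q)>r-1$. The maps $x\mapsto x'$ preserve $m$, so the integral of $\tilde v^2$ over $\{d(\cdot,Q)\le r-1\}$ is at most $C\int_{Q^*}|v|^2dm$. We conclude as before.
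\end{proof}

\section{A $T(b)$ theorem without doubling}\label{s:Tb}

\subsection{Grids}

The structure below plays the role of the dyadic cubes, together with the averages of the gradient on them. The kernel $P_j$ selects a random ``subcube'', and $D_jf(y)$ is the slope of $f$ at scale $r_j$. No comparison is required between the measures of sets of consecutive generations.

Consider the following data:
\begin{itemize}
\item a number $K\ge4$, which defines the scales $r_j=K^j$;
\item a $\sigma$-finite measure space $(Y,\mu)$ and a Lipschitz map $\lambda:M\to\mathbb R^n$;
\item a linear map $D_0:W\to L^2(\mu;\mathbb C^n)$ with $\|D_0f\|\lesssim\|\nabla f\|$;
\item for each $j\ge1$, a Markov kernel $P_j$ on $Y$ and jointly measurable families of nonempty sets $Q_j(y)\subset Q_j^*(y)\subset M$, $y\in Y$.
\end{itemize}
For $\xi\in\mathbb C^n$ write $\xi\cdot\lambda=\sum_i\xi_i\lambda_i$. For $j\ge1$ set $D_j=P_jD_{j-1}$, $m_j(y)=m(Q_j^*(y))$ and
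\[
\|f\|_{j,y}^2=\frac1{m_j(y)}\int_{Q_j^*(y)}|f|^2\,dm,\qquad
\beta_jf(y)=\frac1{r_j}\inf_{c\in\mathbb C}\|f-c-D_jf(y)\cdot\lambda\|_{j,y}.
\]

\begin{defn}
These data form a \emph{grid} on $M$ if the following hold, uniformly in $j\ge1$, $y\in Y$ and $f\in W$.
\begin{itemize}
\item[(G1)] The set $Q_j^*(y)$ has diameter $\lesssim r_j$ and contains all points at distance at most $r_j$ from $Q_j(y)$. Moreover, for all $x\in M$,
\[
1\lesssim\int_Y\frac{\mathbf 1_{Q_j(y)}(x)}{m_j(y)}\,d\mu(y)\le\int_Y\frac{\mathbf 1_{Q_j^*(y)}(x)}{m_j(y)}\,d\mu(y)\lesssim1 .
\]
\item[(G2)] The kernel $P_j$ preserves $\mu$, and $P_j(y,\cdot)\lesssim m_j(y)^{-1}\mu$.
\item[(G3)] For every $\varepsilon>0$ there is $C_\varepsilon$ such that, whenever $j\ge C_\varepsilon$,
\begin{itemize}
\item[(a)] $m_j(y)^{1/2}|D_jf(y)|\le\varepsilon\|\nabla f\|+C_\varepsilon r_j^{-1}\|f\|$;
\item[(b)] if $f=c+\xi\cdot\lambda$ on $Q_j(y)$, then $|D_jf(y)-\xi|\le\varepsilon|\xi|$.
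\end{itemize}
\item[(G4)] $\displaystyle\sum_{j\ge1}\int_Y(\beta_jf)^2\,d\mu\lesssim\|\nabla f\|^2$.
\end{itemize}
\end{defn}

In the rest of this section we assume that $M$ has a grid.

\subsection{Localization}

For $f\in L^2_{\rm loc}(m)$ we define
\[
\alpha_jf(y)=\inf\Big\{\big(r_j^{-2}\|f-b-c\|_{j,y}^2+r_j^2\|Lb\|_{j,y}^2\big)^{1/2}:\ b\in\Dom L,\ c\in\mathbb C\Big\}.
\]
For fixed $j$ and $y$ this is a Hilbertian seminorm in $f$, being a distance from a linear subspace in a Hilbert space. It is measurable in $y$, since the infimum can be taken over a countable set. Choosing $b=0$, we see that
\begin{equation}\label{alphabeta}
|\alpha_jf(y)-\alpha_j(\xi\cdot\lambda)(y)|\le\beta_jf(y)\qquad\text{for }f\in W,\ \xi=D_jf(y),
\end{equation}
and that
\[
a_j(y):=\max_{|\xi|=1}\alpha_j(\xi\cdot\lambda)(y)\lesssim1 .
\]
Clearly $\alpha_jb(y)\le r_j\|Lb\|_{j,y}$ for $b\in\Dom L$. The following lemma takes the place of off-diagonal estimates.

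\begin{lem}\label{local}
There is $\delta\in(0,1]$ such that, for $j\ge1$, $0<t\le\delta r_j$ and $f\in L^2(m)$,
\[
\|f-(I+t^2L)^{-1}f\|^2\lesssim r_j^2\int_Y(\alpha_jf)^2\,d\mu .
\]
\end{lem}
\begin{proof}
Put $u=(I+t^2L)^{-1}f$ and $w=f-u$. Fix $y\in Y$, $b\in\Dom L$ and $c\in\mathbb C$. Let $\chi$ be the cutoff of Lemma \ref{cacc} for $Q=Q_j(y)$, $Q^*=Q_j^*(y)$ and $r=r_j$. The function $v=u-b-c$ satisfies
\[
\|\chi v\|^2+t^2\langle A\nabla v,\nabla(\chi^2v)\rangle=\langle f-b-c-t^2Lb,\chi^2v\rangle .
\]
By Lemma \ref{cacc},
\[
m_j(y)^{-1}\|\chi v\|^2\le\|f-b-c-t^2Lb\|_{j,y}^2+C\delta^2\|v\|_{j,y}^2 .
\]
We use $v=(f-b-c)-w$ on both sides and take the infimum over $b$ and $c$. This gives
\[
\frac1{m_j(y)}\int_{Q_j(y)}|w|^2\,dm\lesssim r_j^2\,\alpha_jf(y)^2+\delta^2\|w\|_{j,y}^2 ,
\]
with a constant independent of $\delta$. Integrating in $y$ and using (G1), we get $\|w\|^2\lesssim r_j^2\int(\alpha_jf)^2d\mu+\delta^2\|w\|^2$. The last term can be absorbed if $\delta$ is small.
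\end{proof}

\subsection{A Carleson estimate}

We first construct test functions, as in \cite{AHLMT}.

\begin{lem}\label{test}
There is $k_0$ with the following property. For all $k\ge k_0$, $y\in Y$ and unit vectors $e\in\mathbb C^n$ there exists $b\in\Dom L$ such that
\[
\|\nabla b\|^2+r_k^2\|Lb\|^2\lesssim m_k(y),\qquad |D_kb(y)-e|\le1/4 .
\]
\end{lem}
\begin{proof}
Let $\chi$ be the cutoff of Lemma \ref{cacc} associated with $Q_k(y)$ and $r_k$. Pick $x_0\in Q_k(y)$ and set $\phi=\chi\,e\cdot(\lambda-\lambda(x_0))$. By (G1), $\phi$ has bounded Lipschitz constant, and $\nabla\phi$ vanishes outside $Q_k^*(y)$. Thus $\|\nabla\phi\|^2\lesssim m_k(y)$.

Put $b=(I+\theta^2r_k^2L)^{-1}\phi$. We apply (G3b) to $\phi$, and (G3a) and Lemma \ref{resolvent} to $b-\phi$. For $k\ge C_\varepsilon$ this yields
\[
|D_kb(y)-e|\le C\varepsilon+CC_\varepsilon\theta .
\]
We fix $\varepsilon$, and then $\theta$, so that this is at most $1/4$. The remaining bounds follow from Lemma \ref{resolvent}.
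\end{proof}

Given $k\ge1$ and $y\in Y$, consider the Markov chain $y_k=y,\,y_{k-1},\dots,y_0$, in which $y_{j-1}$ is drawn from $P_j(y_j,\cdot)$. Denote its law by $\mathbb P_{k,y}$ and the expectation by $\mathbb E_{k,y}$. For $f\in W$, the sequence $D_jf(y_j)$, $j=k,k-1,\dots,0$, is a martingale. By (G2),
\begin{equation}\label{density}
\mathbb E_{k,y}\,G(y_j)\lesssim m_k(y)^{-1}\int_YG\,d\mu\qquad\text{for }G\ge0,\quad 0\le j<k .
\end{equation}

\begin{prop}\label{carleson}
For all $k\ge1$ and $y\in Y$, we have $\mathbb E_{k,y}\sum_{j=1}^ka_j(y_j)^2\lesssim1$.
\end{prop}
\begin{proof}
By \eqref{density} there is $C_1\ge1$ such that all the functions $b$ of Lemma \ref{test} satisfy $\mathbb E_{k,y}|D_0b(y_0)|^2\le C_1$. Put $\Lambda=\sqrt{32}\,C_1$, and fix a finite $(4\Lambda)^{-1}$-dense subset $\mathcal E$ of the unit sphere of $\mathbb C^n$. We say that $(j,y)$ is of type $e\in\mathcal E$ if
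\begin{equation}\label{type}
\alpha_j(\xi\cdot\lambda)(y)\ge a_j(y)\Big(|\langle\xi,e\rangle|-\frac{|\xi|}{4\Lambda}\Big)\qquad\forall\xi\in\mathbb C^n .
\end{equation}
Every pair has at least one type. Indeed, $\xi\mapsto\alpha_j(\xi\cdot\lambda)(y)^2$ is a nonnegative Hermitian form, and a unit eigenvector $e'$ for its largest eigenvalue satisfies $\alpha_j(\xi\cdot\lambda)(y)\ge a_j(y)|\langle\xi,e'\rangle|$.

Fix $e\in\mathcal E$. Let $\tilde a_j(y)=a_j(y)$ if $(j,y)$ is of type $e$, and $\tilde a_j(y)=0$ otherwise. It suffices to bound, uniformly in $l$, the finite numbers
\[
\Gamma_l=\sup_{1\le k\le l}\ \sup_{y\in Y}\ \mathbb E_{k,y}\sum_{j=1}^k\tilde a_j(y_j)^2 .
\]
For $k<k_0$ the expectation is bounded because $a_j\lesssim1$. Let $k_0\le k\le l$, take $b$ from Lemma \ref{test}, and put $\zeta_j=D_jb(y_j)$. Let $\tau$ be the largest $j\in\{1,\dots,k\}$ such that
\[
\re\langle\zeta_j,e\rangle<1/2\qquad\text{or}\qquad|\zeta_j|>\Lambda ,
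\]
and set $\tau=0$ if there is no such $j$. By optional stopping, $\mathbb E_{k,y}\zeta_\tau=D_kb(y)$ and $\mathbb E_{k,y}|\zeta_\tau|^2\le C_1$. Outside the event $\{\tau=0\}\cup\{|\zeta_\tau|>\Lambda\}$ we have $\re\langle\zeta_\tau,e\rangle<1/2$. Hence, by the inequalities of Cauchy--Schwarz and Chebyshev,
\[
\frac34\le\mathbb E_{k,y}\re\langle\zeta_\tau,e\rangle\le\frac12+C_1^{1/2}\big(\mathbb P_{k,y}(\tau=0)+C_1\Lambda^{-2}\big)^{1/2}.
\]
It follows that $\mathbb P_{k,y}(\tau=0)\ge(32C_1)^{-1}$.

If $j>\tau$, then \eqref{type} and \eqref{alphabeta} give
\[
\tfrac14\,\tilde a_j(y_j)\le\alpha_j(\zeta_j\cdot\lambda)(y_j)\le\beta_jb(y_j)+r_j\|Lb\|_{j,y_j}.
\]
We bound the term $j=k$ by a constant, and use \eqref{density}, (G4) and (G1) for the others. This yields
\[
\mathbb E_{k,y}\sum_{j>\tau}\tilde a_j(y_j)^2\lesssim1+m_k(y)^{-1}\Big(\|\nabla b\|^2+\sum_{j<k}r_j^2\|Lb\|^2\Big)\lesssim1 .
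\]
By the Markov property, the terms with $1\le j\le\tau$ contribute at most $\mathbb P_{k,y}(\tau\ge1)\Gamma_l$. Therefore $\Gamma_l\le C+(1-(32C_1)^{-1})\Gamma_l$, and $\Gamma_l\lesssim1$.
\end{proof}

We are ready for the square function estimate.

\begin{thm}\label{large}
If $M$ has a grid, then
\begin{equation}\label{sqlarge}
\int_1^\infty\|tL(I+t^2L)^{-1}f\|^2\,\frac{dt}t\lesssim\|\nabla f\|^2,\qquad f\in W .
\end{equation}
\end{thm}
\begin{proof}
We have $tL(I+t^2L)^{-1}f=t^{-1}(f-(I+t^2L)^{-1}f)$. Apply Lemma \ref{local} for $\delta r_{j-1}<t\le\delta r_j$, and then \eqref{alphabeta}. The integral in \eqref{sqlarge} is thus dominated by
\[
\sum_{j\ge1}\int_Y(\alpha_jf)^2\,d\mu\lesssim\sum_{j\ge1}\int_Y(\beta_jf)^2\,d\mu+\sum_{j\ge1}\int_Ya_j^2\,|D_jf|^2\,d\mu .
\]
The first sum is controlled by (G4). For the second, fix $k$ and $y$ and put $\zeta_j=D_jf(y_j)$. Stopping at the largest $j$ such that $|\zeta_j|^2>s$, we deduce from Proposition \ref{carleson} that
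\[
\mathbb E_{k,y}\sum_{j=1}^ka_j(y_j)^2\,\mathbf 1_{\{|\zeta_j|^2>s\}}\lesssim\mathbb P_{k,y}\big(\max_j|\zeta_j|^2>s\big).
\]
Integration in $s$ and Doob's inequality give
\[
\mathbb E_{k,y}\sum_{j=1}^ka_j(y_j)^2|\zeta_j|^2\lesssim\mathbb E_{k,y}|D_0f(y_0)|^2 .
\]
Now integrate in $y$. Since all the kernels preserve $\mu$, we obtain
\[
\sum_{j=1}^k\int_Ya_j^2|D_jf|^2\,d\mu\lesssim\|D_0f\|^2\lesssim\|\nabla f\|^2 ,
\]
uniformly in $k$.
\end{proof}

\section{Construction of grids}\label{s:grids}

We shall use several times the elementary inequality
\begin{equation}\label{elem}
\sum_{j\ge1}r_j^{-2}\min(1,r_j\theta)^4\lesssim\theta^2,\qquad\theta\ge0 .
\end{equation}

\subsection{Trees with flow measures}

\begin{prop}\label{gridtree}
In case {\rm(T)}, $M$ has a grid whose constants are absolute.
\end{prop}
\begin{proof}
Take $K=4$, $(Y,\mu)=(M,m)$, $n=1$, $\lambda=-\ell$ and $D_0=\Sigma^*\nabla=\Sigma^*-I$. Writing $h=r_j$, we set
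\[
Q_j(x)=R_h^{3h}(x),\qquad Q_j^*(x)=R_0^{4h}(x),\qquad P_j=\frac1h\sum_{k=h}^{2h-1}(\Sigma^*)^k .
\]
Then $m_j(x)=4h\,m(x)$, and $Q_j^*(x)$ is the $h$-neighbourhood of $Q_j(x)$. The two integrals in (G1) are equal to $1/2$ and $1$. The measure $P_j(x,\cdot)$ is the normalized restriction of $m$ to $R_h^{2h}(x)$, and $\Sigma^*$ preserves integrals. Hence (G2) holds.

Put $f_k=(\Sigma^*)^kf$. The operators $P_i$ and $D_0$ commute, and $P_jD_0=h^{-1}((\Sigma^*)^{2h}-(\Sigma^*)^h)$. Therefore $D_jf$ is a convex combination of the functions
\begin{equation}\label{convex}
h^{-1}(f_{k+2h}-f_{k+h}),\qquad0\le k<h .
\end{equation}
This gives (G3b), with no error. Next, $f_i(x)$ and $f_i(x)-f_{i-1}(x)$ are the means of $f$ and of $\nabla f$ on $s^i(x)$. Thus $f_i(x)\to0$ as $i\to\infty$, and
\[
|f_k(x)|^2\le\sum_{i>k}|f_i(x)-f_{i-1}(x)|\,(|f_i(x)|+|f_{i-1}(x)|)\le\frac{2\|f\|\|\nabla f\|}{m(x)} .
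\]
It follows that $m_j(x)|D_jf(x)|^2\le32h^{-1}\|f\|\|\nabla f\|$, which implies (G3a).

It remains to prove (G4). Define
\[
\xi_j=h^{-1}(f-\Sigma^hf),\qquad \epsilon_j=\max_{0\le k<4h}\|f-\Sigma^k(f+k\xi_j)\| .
\]
For $z=e^{i\theta}$ with $|\theta|\le\pi$, and $0\le k<4h$, Taylor's formula gives
\[
|1-z^k-kh^{-1}z^k(1-z^h)|\lesssim\min(1,h|\theta|)^2 .
\]
The isometry $\Sigma$ extends to a unitary operator on a larger Hilbert space. The spectral theorem and \eqref{elem} then yield
\[
\sum_jr_j^{-2}\epsilon_j^2\lesssim\|f-\Sigma f\|^2=\|\nabla f\|^2 .
\]
Applying $(\Sigma^*)^k$, we see that $\|f_k-f-k\xi_j\|\le\epsilon_j$ for $k<4h$. By \eqref{convex}, $\|D_jf-\xi_j\|\le2\epsilon_j/h$. Finally, compare $f$ on $Q_j^*(x)$ with $f(x)+D_jf(x)(\lambda-\lambda(x))$. We get
\[
h^2\int_M(\beta_jf)^2\,dm\le\frac1{4h}\sum_{k=0}^{4h-1}\|f-\Sigma^k(f+kD_jf)\|^2\le(9\epsilon_j)^2 ,
\]
and (G4) follows.
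\end{proof}

\subsection{Triangular groups}

A simply connected solvable Lie group is \emph{triangular} if all operators $\ad X$ have real eigenvalues. Let $S$ be a nontrivial triangular group with Lie algebra $\mathfrak s$. We endow it with a left-invariant Riemannian metric and a right Haar measure $\vol$. In this subsection $\nabla$ is the Riemannian gradient. We denote by $B(r)$ the closed ball of radius $r$ about the identity.

Fix a regular element $H\in\mathfrak s$. Decompose $\mathfrak s=\mathfrak s_-\oplus\mathfrak h\oplus\mathfrak s_+$ according to the sign of the generalized eigenvalues of $\ad H$. Then $\mathfrak h$ is a Cartan subalgebra, so it is nilpotent. The subalgebra $\mathfrak n\subset[\mathfrak s,\mathfrak s]$ generated by $\mathfrak s_+$ and $\mathfrak s_-$ is a nilpotent ideal, and it is the smallest ideal with nilpotent quotient. Thus $N=\exp\mathfrak n$ is the exponential radical of $S$.

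Let $|\cdot|_N$ and $B_N(r)$ be the Carnot--Carath\'eodory length and balls in $N$ defined by the union of a basis of $\mathfrak s_+$ and a basis of $\mathfrak s_-$. By a theorem of Guivarc'h \cite{Gu} and Osin \cite{Os},
\begin{equation}\label{distortion}
1+|z|\approx\log(2+|z|_N),\qquad z\in N .
\end{equation}
Moreover, each $z\in N$ is a product of a bounded number of factors
\begin{equation}\label{factors}
\exp Z,\qquad Z\in\mathfrak s_+\cup\mathfrak s_-,\quad|Z|\lesssim|z|_N .
\end{equation}
Indeed, in a free nilpotent group the analogous statement follows from Chow's theorem and homogeneity, and it passes to quotients.

The following F\o lner sets are known \cite{He,Te}; we include the short proof.

\begin{lem}\label{folner}
For every $a\ge1$ there is $C_0$ such that, for every $r\ge1$, some compact set $F\subset S$ of positive measure satisfies
\[
FB(ar)\subset B(C_0r),\qquad\vol(FB(ar))\le C_0\vol(F) .
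\]
\end{lem}
\begin{proof}
By \eqref{distortion}, there is $C$ such that $B(2(a+1)r)\cap N\subset B_N(R)$ with $R=e^{Cr}$. Put $F=B_N(R)B(r)$. The inclusion follows from \eqref{distortion}.

Let $r\le r'\le(a+1)r$. The set $B_N(R)B(r')$ projects onto the ball of radius $r'$ in $S/N$. For $g\in B(r')$, its intersection with $Ng$ lies between $B_N(R)g$ and $B_N(2R)g$. The nilpotent groups $N$ and $S/N$ are doubling, so the volume estimate follows by integrating over the cosets of $N$.
\end{proof}

Let $\lambda:S\to S/[S,S]=\mathbb R^n$ be the quotient homomorphism. Since $\mathfrak s=\mathfrak h+[\mathfrak s,\mathfrak s]$, we can choose $E_1,\dots,E_n\in\mathfrak h$ with $E_i\lambda_k=\delta_{ik}$. We write $Eu=(E_iu)_{i=1}^n$. The next result is our substitute for estimates of second derivatives.

\begin{prop}\label{affine}
Let $a\ge1$, $K\ge4$ and $r_j=K^j$. If $u$ and $|\nabla u|$ belong to $L^2(S)$, then there are $\xi_j\in L^2(S;\mathbb C^n)$ such that
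\[
\sum_{j\ge1}r_j^{-2}\sup_{|g|\le ar_j}\|\rho(g)u-u-\lambda(g)\cdot\xi_j\|^2\lesssim\|\nabla u\|^2 .
\]
\end{prop}
\begin{proof}
We first show that, for every fixed $a'\ge1$,
\begin{equation}\label{hardy}
\sum_{j\ge1}r_j^{-2}\sup_{z\in N\cap B(a'r_j)}\|\rho(z)u-u\|^2\lesssim\|\nabla u\|^2 .
\end{equation}
By \eqref{distortion}, \eqref{factors} and the triangle inequality, it is enough to consider $z=\exp Z$ with $Z\in\mathfrak s_\pm$ and $|Z|\le e^{Cr_j}$. Take $w=\exp(\pm C'r_jH)$, with the same sign. If $C'$ is large, then $\Ad(w^{-1})Z$ and $\Ad(w^{-2})Z$ have norm at most $1$. We have the identity
\begin{align*}
(\rho(z)-I)(\rho(w)-I)^2u={}&(\rho(z)-I)u-2\rho(w)\big(\rho(w^{-1}zw)-I\big)u\\
&+\rho(w^2)\big(\rho(w^{-2}zw^2)-I\big)u .
\end{align*}
Together with \eqref{transl}, it gives
\[
\|\rho(z)u-u\|\le2\|(\rho(w)-I)^2u\|+3\|\nabla u\| .
\]
The right hand side does not depend on $Z$ or on the sign. Now \eqref{hardy} follows from the spectral theorem for the unitary group $\rho(\exp tH)$ and from \eqref{elem}.

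Next, let $\mathcal L=-\sum_iE_i^2$. Since $\mathfrak h$ is nilpotent, there is a homomorphism $\iota$ from a free nilpotent group $\mathbb F$ on $n$ generators to $S$ which sends the generators to $E_1,\dots,E_n$. We use the same letters for the corresponding operators on $\mathbb F$. By \cite{Fo}, $\|E_iE_k\phi\|\lesssim\|\mathcal L\phi\|$ for $\phi\in C_c^\infty(\mathbb F)$, and hence also for Hilbert space valued $\phi$. Let $v$ be a smooth vector for $\rho\circ\iota$. Apply this inequality to $\phi(x)=\chi(x)\rho(\iota x)v$, where $\chi$ is a dilate of a fixed bump function, and let the dilation parameter tend to infinity. We obtain
\begin{equation}\label{second}
\|E_iE_kv\|\lesssim\|\mathcal Lv\| .
\end{equation}
Set $u_j=e^{-r_j^2\mathcal L}u$, which is a smooth vector for $\rho\circ\iota$, and $\xi_j=Eu_j$.

Let $|g|\le ar_j$. The images of the $E_i$ generate the nilpotent Lie algebra $\mathfrak s/\mathfrak n$. So the image of $g$ in $S/N$ is the endpoint of a horizontal curve of length $\lesssim r_j$. We lift it to a curve $\gamma:[0,b]\to S$ starting at the identity, with
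\[
\gamma^{-1}\gamma'=\sum_ic_iE_i,\qquad|c|\le1,\qquad b\lesssim r_j .
\]
Then $g=\gamma(b)z$ with $z\in N$ and $|z|\lesssim r_j$. Also $\lambda(g)=\int_0^bc(t)\,dt$. Therefore
\[
\rho(\gamma(b))u_j-u_j-\lambda(g)\cdot\xi_j=\int_0^b\big(\rho(\gamma(t))-I\big)\sum_ic_i(t)E_iu_j\,dt .
\]
By \eqref{second}, this has norm $\lesssim r_j^2\|\mathcal Lu_j\|$. Altogether,
\[
\|\rho(g)u-u-\lambda(g)\cdot\xi_j\|\lesssim\|\rho(z)u-u\|+\|u-u_j\|+r_j^2\|\mathcal Lu_j\| .
\]
The first term is controlled by \eqref{hardy}. The other two are controlled by the spectral theorem for $\mathcal L^{1/2}$ and \eqref{elem}, since $\|\mathcal L^{1/2}u\|\lesssim\|\nabla u\|$.
\end{proof}

\subsection{Amenable Lie groups and polycyclic groups}

We reduce to triangular groups by a standard construction (see \cite{Co}), keeping track of the modular function.

\begin{lem}\label{qi}
Let $M$ be an amenable group as in {\rm(L)}, or a group as in {\rm(P)}. Then there are a nontrivial triangular group $S$ and a Borel quasi-isometry $\Phi:M\to S$ such that $\Delta_S\circ\Phi\approx\Delta_M$.
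\end{lem}
\begin{proof}
The inclusion of a closed normal cocompact subgroup is a quasi-isometry which preserves the modular function, and so is the quotient map by a compact normal subgroup. Their quasi-inverses, which can be chosen Borel, preserve it up to constants.

In case (L), the radical of $M$ is cocompact by amenability. Divide the radical by the maximal torus of its nilradical. The result is an extension of some $\mathbb R^a\times\mathbb T^b$ by a simply connected nilpotent group. The preimage $S_1$ of $\mathbb R^a$ is normal, cocompact, solvable and simply connected. In case (P), a subgroup of finite index in $M$ is a cocompact lattice in a simply connected solvable group $S_1$ \cite[Theorems 3.1 and 4.28]{Ra}, and both groups are unimodular. So it suffices to treat $S_1$.

Decompose the complexified Lie algebra of $S_1$ into the generalized root spaces of a Cartan subalgebra. Each root $\alpha$ extends uniquely to a character of the Lie algebra. Let $e(X)$ be the derivation which acts as $i\im\alpha(X)$ on the root space of $\alpha$. Then $e$ integrates to a homomorphism from $S_1$ to a torus $\mathbb K$ of automorphisms of $S_1$, and $\mathbb K$ acts trivially on $S_1/[S_1,S_1]$. Hence $(x,k)\mapsto e(x)k$ is a homomorphism from $S_1\rtimes\mathbb K$ onto $\mathbb K$.

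The kernel $S$ of this homomorphism is diffeomorphic to $S_1$. Its Lie algebra consists of the elements $X-e(X)$, whose adjoint eigenvalues are among the numbers $\re\alpha(X)$ and $0$. So $S$ is triangular. Both $S$ and $S_1$ are closed, normal and cocompact in $S_1\rtimes\mathbb K$.
\end{proof}

\begin{prop}\label{gridgroup}
Every group $M$ as in Lemma \ref{qi} has a grid.
\end{prop}
\begin{proof}
We take $(Y,\mu)=(S,\vol)$ and keep the notation of the previous subsection. The Lipschitz map of the grid, denoted here by $\lambda^M$, is any Lipschitz map at bounded distance from $\lambda\circ\Phi$. It can be obtained by extending the restriction of $\lambda\circ\Phi$ to a maximal $1$-separated set. Since $\Delta_S(y)^{-1}dy$ is a left Haar measure,
\begin{equation}\label{haar}
\int_S\mathbf 1_{yF}(z)\,\Delta_S(y)^{-1}\,dy=\vol(F)\qquad\text{for }z\in S\text{ and Borel }F\subset S .
\end{equation}

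\emph{Step 1: from functions on $M$ to functions on $S$.} We proceed as in \cite{CS}. Fix $R$ such that each set $\Phi^{-1}(yB(R-1))$ contains a ball of radius $1$. The sets $U_y=\Phi^{-1}(yB(R))$ have uniformly bounded diameter, and $m(U_y)\approx\Delta_S(y)$. Let $\omega$ be the measure on $S\times M$ with density $\mathbf 1_{U_y}(x)/m(U_y)$. Its first marginal is $\vol$. By \eqref{haar}, its second marginal is comparable to $m$.

Let $Jf(y)$ be the mean of $f$ with respect to the measure $(R-d(y,\Phi x))_+\,dm(x)$. Then $\|Jf\|\lesssim\|f\|$. Moreover, both $|\nabla Jf(y)|^2$ and the mean of $|f-Jf(y)|^2$ on $U_y$ are dominated by
\begin{equation}\label{osc}
m(U_y)^{-2}\int_{U_y}\int_{U_y}|f(x)-f(x')|^2\,dm(x)\,dm(x') .
\end{equation}
Substituting $x'=xg$, we see that the integral of \eqref{osc} over $y\in S$ is dominated by $\int_{|g|\le C}\|\rho(g)f-f\|^2\,dm(g)$. By \eqref{transl},
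\begin{equation}\label{J}
\|\nabla Jf\|^2+\int_{S\times M}|f(x)-Jf(z)|^2\,d\omega(z,x)\lesssim\|\nabla f\|^2 .
\end{equation}
We define $D_0f=EJf$.

\emph{Step 2: the sets and the kernels.} Choose $a\ge4$ such that $d(\Phi x,\Phi x')\le(a-3)r$ whenever $d(x,x')\le r$ and $r\ge1$. Let $C_0\ge1$ be the constant of Lemma \ref{folner} for the parameter $a+1$, and put $K=\max(4C_0^2,R+1)$. Let $F_j$ be the set given by that lemma for $r=r_j$, and write $F_j^t=F_jB(tr_j)$. We define
\[
Q_j(y)=\Phi^{-1}(yF_j^3),\qquad Q_j^*(y)=\Phi^{-1}(yF_j^a) .
\]
Using the two marginals of $\omega$, we find
\[
\vol(yF_j)\lesssim m_j(y)\lesssim\vol(yF_j^{a+1}) .
\]
So $m_j(y)\approx\Delta_S(y)\vol(F_j)$, and (G1) follows from \eqref{haar}.

Let $\nu_j$ be the probability density proportional to $(1-d(\cdot,F_j)/r_j)_+$. It is supported in $F_j^1$ and bounded by $\vol(F_j)^{-1}$, and its Lipschitz constant is at most $(r_j\vol(F_j))^{-1}$. For a finite measure $\sigma$ with total variation $\|\sigma\|_1$, write $\rho(\sigma)=\int\rho(g)\,d\sigma(g)$. We set $P_j=\rho(\nu_j)$, which satisfies (G2). Then
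\[
D_jf=\rho(\eta_j)EJf,\qquad\eta_j=\nu_j*\dots*\nu_1 .
\]
By induction, each product $\nu_j*\dots*\nu_k$ is supported in $F_j^2\subset B(C_0r_j)$. Integration by parts gives
\begin{equation}\label{parts}
\rho(\nu_k)E_iu=-\rho(E_i\nu_k)u,\qquad\|E_i\nu_k\|_1\lesssim r_k^{-1} .
\end{equation}

If $\sigma$ has total mass zero and is supported in $B(r)$, with $r\le r_j$, then
\begin{equation}\label{onestep}
|\nu_j*\sigma(x)|=\Big|\int\big(\nu_j(xg^{-1})-\nu_j(x)\big)\,d\sigma(g)\Big|\le\frac r{r_j}\,\frac{\|\sigma\|_1}{\vol(F_j)}\,\mathbf 1_{F_j^2}(x) .
\end{equation}
For $r=2C_0r_{j-1}$, our choice of $K$ gives $\|\nu_j*\sigma\|_1\le\|\sigma\|_1/2$. The measure $\nu_j*\sigma$ again has mass zero, and it is supported in $B(C_0r_j)$, so we can iterate. Thus, if $k<j$ and $\sigma$ has mass zero and support in $B(2C_0r_k)$,
\begin{equation}\label{holder}
|\nu_j*\dots*\nu_{k+1}*\sigma|\le2^{k-j}\,\frac{\|\sigma\|_1}{\vol(F_j)}\,\mathbf 1_{F_j^2} .
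\end{equation}

\emph{Step 3: proof of {\rm(G3)}.} Put $u=Jf$. For $1\le k<j$, split
\begin{equation}\label{split}
\eta_j=\nu_j*\dots*\nu_k+\nu_j*\dots*\nu_{k+1}*(\eta_k-\nu_k) .
\end{equation}
We use \eqref{parts} and (G2) for the first term, and \eqref{holder} for the second. With the Cauchy--Schwarz inequality and \eqref{J}, this gives
\[
m_j(y)^{1/2}|D_jf(y)|\lesssim r_k^{-1}\|f\|+2^{k-j}\|\nabla f\| .
\]
Choosing $j-k$ large and fixed, we obtain (G3a).

Suppose now that $f=c+\xi\cdot\lambda^M$ on $Q_j(y)$. On a neighbourhood of $yF_j^2$ we then have $u=c+\xi\cdot\lambda+u'$, with $|u'|+|\nabla u'|\lesssim|\xi|$. Hence $D_jf(y)-\xi=\rho(\eta_j)Eu'(y)$. By \eqref{split}, \eqref{parts} and \eqref{holder}, this is $\lesssim(r_k^{-1}+2^{k-j})|\xi|$. Taking $k=\lfloor j/2\rfloor$, we obtain (G3b).

\emph{Step 4: proof of {\rm(G4)}.} Let $T_j=\rho(\eta_j-\nu_j)$. Then $T_k^*=\rho(\sigma)$, where $\sigma$ has mass zero, is supported in $B(C_0r_k)$, and satisfies $\|\sigma\|_1\le2$. Let $j>k+1$. We apply \eqref{onestep} to $\sigma$, and \eqref{holder}, with $k+1$ in place of $k$, to $\eta_{k+1}*\sigma$. This gives $\|\nu_j*\sigma\|_1+\|\eta_j*\sigma\|_1\lesssim2^{k-j}$. Hence $\|T_jT_k^*\|\lesssim2^{-|j-k|}$ for all $j$ and $k$. By Schur's test,
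\begin{equation}\label{schur}
\sum_j\|T_jEu\|^2\lesssim\|\nabla u\|^2 .
\end{equation}

Let $\xi_j$ be given by Proposition \ref{affine} with the parameter $C_0$, and let $\epsilon_j$ be the supremum of $\|\rho(g)u-u-\lambda(g)\cdot\xi_j\|$ over $g\in B(C_0r_j)$. We have $\int E_i\nu_j=0$ and $\int\lambda_k\,E_i\nu_j=-\delta_{ik}$. So \eqref{parts} yields $\|\rho(\nu_j)Eu-\xi_j\|\lesssim\epsilon_j/r_j$. Since $D_jf=\rho(\nu_j)Eu+T_jEu$,
\[
\epsilon_j':=\sup_{g\in B(C_0r_j)}\|\rho(g)u-u-\lambda(g)\cdot D_jf\|\lesssim\epsilon_j+r_j\|T_jEu\| .
\]
Therefore $\sum_jr_j^{-2}(\epsilon_j')^2\lesssim\|\nabla f\|^2$, by Proposition \ref{affine}, \eqref{schur} and \eqref{J}.

Finally, put $c=u(y)-D_jf(y)\cdot\lambda(y)$. If $x\in Q_j^*(y)\cap U_z$, then $z=yg$ with $g\in F_j^{a+1}$, and
\begin{align*}
|f(x)-c-D_jf(y)\cdot\lambda^M(x)|\le{}&|f(x)-u(z)|+|u(yg)-u(y)-\lambda(g)\cdot D_jf(y)|\\
&+C|D_jf(y)| .
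\end{align*}
We square this inequality, integrate it with respect to $\omega$ over $S\times Q_j^*(y)$, divide by $m_j(y)$, and integrate in $y$. By (G1) and \eqref{J},
\[
r_j^2\int_S(\beta_jf)^2\,dy\lesssim\|\nabla f\|^2+(\epsilon_j')^2+\|D_jf\|^2\lesssim\|\nabla f\|^2+(\epsilon_j')^2 .
\]
Dividing by $r_j^2$ and summing over $j$ gives (G4).
\end{proof}

\section{The square root estimate}\label{s:kato}

We rely on two known results. The first is McIntosh's quadratic estimate \cite{Mc2}. For an injective maximal accretive operator $L$ it gives
\begin{equation}\label{quad}
\|\sqrt Lf\|^2\approx\int_0^\infty\|tL(I+t^2L)^{-1}f\|^2\,\frac{dt}t,\qquad f\in\Dom\sqrt L ,
\end{equation}
with absolute constants. The second is the inhomogeneous theorem of \cite{BEM}: in case (L), $\Dom\sqrt{I+L}=W$ and \eqref{inhom} holds. Equivalently, $\Dom\sqrt L=W$ and
\begin{equation}\label{bem}
\|\sqrt Lf\|\le C_A(\|f\|+\|\nabla f\|),\qquad f\in W .
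\end{equation}
That paper uses right-invariant vector fields and left Haar measure; the two conventions correspond under inversion. Compact groups, which we have excluded from (L), are covered by the homogeneous theorem of \cite{BEM}.

\begin{thm}[Kato square root estimate]\label{main}
Let $M$ be as in {\rm(T)}, {\rm(L)} or {\rm(P)}, and let $A$ satisfy \eqref{ell}. Then $\Dom\sqrt L=W$ and
\[
C^{-1}\|\nabla f\|\le\|\sqrt Lf\|\le C\|\nabla f\|,\qquad f\in W .
\]
In case {\rm(T)} the constant $C$ depends only on $\kappa$. In case {\rm(P)} it depends on $\kappa$, the group and its generators. In case {\rm(L)} it depends on $\kappa$, the group, the vector fields, and the constants $C_A$, $C_{A^*}$ in \eqref{bem}.
\end{thm}
\begin{proof}
In cases (T) and (P) the operator $L$ is bounded, so $\Dom\sqrt L=W$ in all cases. We bound the integral in \eqref{quad}.

Consider first $t\ge1$. If $M$ is a nonamenable Lie group, then $\rho$ has no almost invariant vectors, so $\|f\|\lesssim\|\nabla f\|$ by \eqref{transl}. Since $\|tL(I+t^2L)^{-1}f\|\le2\|f\|/t$, estimate \eqref{sqlarge} holds. In all other cases \eqref{sqlarge} follows from Theorem \ref{large} and Propositions \ref{gridtree} and \ref{gridgroup}.

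Consider now $t\le1$. For $u\in\Dom L$ we have
\begin{equation}\label{small}
\int_0^1\|tL(I+t^2L)^{-1}u\|^2\,\frac{dt}t\le\|Lu\|^2 .
\end{equation}
In cases (T) and (P) we take $u=f$ and use $\|Lf\|\lesssim\|\nabla f\|$. In case (L) we write $f=u+w$ with $u=(I+L)^{-1}f$. By Lemma \ref{resolvent},
\[
\|Lu\|+\|w\|+\|\nabla w\|\lesssim\|\nabla f\| .
\]
We then apply \eqref{small} to $u$, and \eqref{quad} and \eqref{bem} to $w$.

This proves that $\|\sqrt Lf\|\le C\|\nabla f\|$. The same holds for $L^*=L_{A^*}$. Hence, for $f\in\Dom L$,
\[
\kappa\|\nabla f\|^2\le|\langle Lf,f\rangle|=|\langle\sqrt Lf,\sqrt{L^*}f\rangle|\le C\|\sqrt Lf\|\,\|\nabla f\| .
\]
Since $\Dom L$ is dense in $W$, the reverse inequality follows.
\end{proof}

In particular, the Riesz transform $\nabla L^{-1/2}$ is bounded on $L^2(m)$. We also obtain a perturbation estimate which is of interest already for positive coefficients.

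\begin{cor}
In cases {\rm(T)} and {\rm(P)}, if $A$ and $A'$ satisfy \eqref{ell}, then
\[
\|\sqrt{L_A}\,f-\sqrt{L_{A'}}\,f\|\lesssim\|A-A'\|_\infty\|\nabla f\|,\qquad f\in W .
\]
\end{cor}
\begin{proof}
Let $\delta=\|A-A'\|_\infty>0$ and $A_z=A+z\delta^{-1}(A'-A)$. If $z\in\mathbb C$ is within distance $\kappa/2$ of $[0,\delta]$, then $A_z$ satisfies \eqref{ell} with the constant $\kappa/2$. The function
\[
z\longmapsto\sqrt{L_{A_z}}\,f=\frac2\pi\int_0^\infty L_{A_z}(I+t^2L_{A_z})^{-1}f\,dt
\]
is holomorphic there, and its norm is $\lesssim\|\nabla f\|$ by Theorem \ref{main}. By Cauchy's estimate, its derivative on $[0,\delta]$ obeys the same bound.
\end{proof}

\begin{oss}
The definition of a grid does not involve $A$, so the geometry enters only through Section \ref{s:grids}. We have not considered $L^p$ versions of \eqref{kato}, or operators $b\nabla^*A\nabla$ with an accretive factor $b$. For locally doubling flows, Theorem \ref{main} provides the $L^2$ hypothesis of the theorem on integral operators in \cite{LSTV} for $\nabla L^{-1/2}$. Whether the kernel hypothesis of that theorem holds for complex $A$ is a separate question, which we leave open.
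\end{oss}

\end{document}
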